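\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\WF}{\mathit{WF}}
\newcommand{\lo}[2]{\lfloor #1\rfloor_{#2}}
\newcommand{\hi}[2]{\lceil #1\rceil_{#2}}
\newcommand{\St}{S^{\mathsf t}}
\newcommand{\Sf}{S^{\mathsf f}}
\newcommand{\Su}{S^{\mathsf u}}
\newcommand{\gap}{\mathit{gap}}
\newcommand{\pos}{\mathit{pos}}
\newcommand{\exptime}{\textsc{ExpTime}}
\newcommand{\alcio}{$\mathcal{ALCIO}$}

\title{Implication of Recursive SHACL by Ranks and Elimination}
\author{Claude}
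\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
SHACL documents constrain graph data through shapes, which may be defined
recursively. One document implies another if every graph that satisfies the
first also satisfies the second. Oudshoorn, Ortiz and \v{S}imkus showed that, for
\alcio{} SHACL under the well-founded semantics, implication is
\exptime-complete, and that it is decidable over finite graphs. Their proof passes
through the full hybrid $\mu$-calculus, two-way alternating parity automata and
guarded fixed point logic. We give a direct proof that uses none of these. One
ordinal per shape atom turns the semantics into comparisons between neighbouring
nodes. Exponentially bounded integers can stand in for these ordinals, and plain
type elimination then decides the problem. The same argument covers finite graphs,
where it improves decidability to \exptime-completeness.
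\end{abstract}

\section{Introduction}

Graph data usually comes without a fixed schema, and SHACL is the W3C language for
stating what such data should look like. A SHACL \emph{document} defines
\emph{shapes} and names the \emph{targets} at which they must hold. For shapes that
refer to each other cyclically, the literature offers the supported model semantics
\citep{CRS18}, the stable model semantics \citep{A20} and the well-founded
semantics \citep{OS24}. Whoever rewrites or optimises a document needs to know
whether one version \emph{implies} another, that is, whether every graph accepted
by the first is accepted by the second.

\citet{OOS26} studied this question for shapes built with the constructors of the
description logic \alcio. They found it undecidable under the first two semantics.
Under the well-founded semantics they proved that it is \exptime-complete, and that
it is decidable when only finite graphs count. This positive theorem is our
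subject. Its proof unfolds the shape definitions into a formula of the full hybrid
$\mu$-calculus and matches the approximants of that formula with the stages of the
well-founded model. As the formula can be exponentially long, the proof goes on to
rebuild the automaton of \citet{SV01}, and appeals to the emptiness and
complementation theorems for two-way alternating parity automata. The finite case
rests on a further deep result, the decidability of finite satisfiability for
guarded fixed point logic \citep{BB12}.

We prove the theorem in three elementary steps.
\begin{enumerate}
\item The well-founded model is the only assignment whose atoms can be given
ordinal ranks that satisfy certain local comparisons (Lemma~\ref{lem:rank}). A
counterexample to an implication is therefore just a set of labelled tuples of
ordinals in which every tuple finds the neighbours it needs
(Proposition~\ref{prop:red}).
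\item If we keep only the comparisons that lead \emph{downwards} from a tuple to
those neighbours, the ordinals can be replaced by exponentially bounded integers
(Lemma~\ref{lem:small}).
\item Conversely, using these integers as exponents leaves enough room between the
ranks to restore all comparisons (Lemma~\ref{lem:expand}). Powers of $\omega$ give
a counterexample, and powers of $2$ give a finite one.
\end{enumerate}
The algorithm lists all tuples of bounded integers and deletes those that lack a
neighbour. Beyond the definition of the semantics, the upper bounds need only basic
ordinal arithmetic. They also show that finite implication is in \exptime, which to
our knowledge is new.

\section{Preliminaries}

We work in the setting of \citet{OOS26}.

\paragraph{Data Graphs.}
Fix disjoint, countably infinite sets of concept names, role names, individuals and
shape names. A \emph{role} is a role name $p$ or its inverse $p^-$, with
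$(p^-)^-=p$. A \emph{graph} $\G$ is a finite or infinite set of assertions $A(v)$
and $p(v,w)$, where $A$ is a concept name and $v,w$ are individuals. Its
\emph{nodes} are the individuals that occur in it, and the concept name $\top$
holds at every node. If $p(v,w)\in\G$, then $w$ is a \emph{$p$-neighbour} of $v$,
and $v$ is a \emph{$p^-$-neighbour} of $w$.

\paragraph{Shapes and Documents.}
The shape expressions of \alcio{} SHACL are
\[
\varphi ::= s \mid \neg s\mid a \mid A \mid \varphi\land\varphi \mid
\varphi\lor\varphi \mid \exists r.\varphi \mid \forall r.\varphi ,
\]
for shape names $s$, individuals $a$, concept names $A$ and roles $r$. A
\emph{document} $(\C,\T)$ consists of a finite set $\C$ of \emph{constraints} and a
finite set $\T$ of \emph{targets}. For each shape name $s$ of the document, $\C$
has exactly one constraint $s\gets\C(s)$, and we call $\C(s)$ its \emph{body}. A
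target is a pair $(\ell,s)$, where $\ell$ is an individual, a concept name or a
role. It \emph{selects}, respectively, the node $\ell$, the nodes where $\ell$
holds, or the nodes that have an $\ell$-neighbour.

\paragraph{Well-founded Semantics.}
Fix $\G$ and $\C$. An \emph{atom} has the form $s(v)$ for a shape name $s$ of $\C$
and a node $v$, and a \emph{literal} is an atom or its negation. For a set $X$ of
atoms, $\neg.X$ is the set of their negations. An \emph{assignment} is a consistent
set $S$ of literals. It makes $s(v)$ \emph{true} if $s(v)\in S$, \emph{false} if
$\neg s(v)\in S$, and \emph{undefined} otherwise.

For any set $S$ of literals, $\lo{\varphi}{S}$ and $\hi{\varphi}{S}$ are the sets
of nodes where $\varphi$ holds certainly and possibly:
\begin{align*}
\lo{s}{S}&=\{v\mid s(v)\in S\}, & \hi{s}{S}&=\{v\mid \neg s(v)\notin S\},\\
\lo{\neg s}{S}&=\{v\mid \neg s(v)\in S\}, & \hi{\neg s}{S}&=\{v\mid s(v)\notin S\}.
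\end{align*}
Both treat $a$, $A$, $\land$, $\lor$, $\exists r$ and $\forall r$ classically. As
$S$ grows, $\lo{\varphi}{S}$ grows and $\hi{\varphi}{S}$ shrinks. If $S$ is
consistent, then $\lo{\varphi}{S}\subseteq\hi{\varphi}{S}$.

A set $X$ of atoms is \emph{unfounded} for $S$ if
$v\notin\hi{\C(s)}{S\cup\neg.X}$ for all $s(v)\in X$. Let $U(S)$ be the greatest
such set, and put
\[
W(S)=\{s(v)\mid v\in\lo{\C(s)}{S}\}\ \cup\ \neg.U(S).
\]
The operator $W$ is monotone, and its least fixed point $\WF$ is the
\emph{well-founded model}. It is an assignment \citep{VRS91,OS24}, and it is the
limit of the transfinite stages $W_\alpha=\bigcup_{\beta<\alpha}W(W_\beta)$. A node
$v$ \emph{violates} a target $(\ell,s)$ if the target selects $v$ and
$s(v)\notin\WF$. The graph \emph{satisfies} $(\C,\T)$ if no node violates a target
in $\T$.

\section{Static Analysis Problems}

\begin{description}
\item[(Finite) document implication:] Given documents $(\C_1,\T_1)$ and
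$(\C_2,\T_2)$, does every (finite) graph that satisfies the first satisfy the
second?
\end{description}
Only graphs that contain all individuals of the two documents are considered. We
call such a graph a \emph{counterexample} if it satisfies the first document and
not the second. The related problems of \emph{document satisfiability},
\emph{shape satisfiability} and \emph{shape implication} ask whether some graph
satisfies a document, whether a shape is true at some node of some graph, and
whether one shape is true wherever another one is.

Before \citet{OOS26}, such questions had been studied by reduction to description
logics and to fragments of classical logic \citep{L20,PKM22}. For finite graphs
under the well-founded semantics, Oudshoorn et al.\ give a triple exponential bound
for shape satisfiability and leave the exact complexity open. For the two-way
$\mu$-calculus without nominals, finite satisfiability is in \exptime{}
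\citep{B02}; \citet{GL26} state this for simultaneous fixed points.

Our proof reuses several known ideas, although it does not rely on the
corresponding theorems. The ranks of true and false atoms are the level mappings of
\citet{HW05}, and those of undefined atoms express well-supportedness in the sense
of \citet{F94}. We treat individuals as in the guesses of \citet{SV01}, with ranks
added. Register systems, defined next, are a bare form of the constraint automata
used for logics with order comparisons \citep{ST11,LOS20,DQ23}. Bounded counters
replace a co-B\"uchi condition in \citet{KV05}, where the bound comes from
determinisation. We obtain our bound directly, by combining least signatures
\citep{SE89} with an appearance record \citep{GH82,P07}. That finite models call
for well-foundedness in both directions is the insight of \citet{B02}. Type
elimination is due to \citet{P79}.

\section{Register Systems}

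Let $L$ be a finite set of \emph{labels} and $Q$ a finite nonempty set of
\emph{registers}. A \emph{profile} $v$ consists of a label and an ordinal
\emph{value} $v(x)$ for each $x\in Q$. Two tuples of profiles $(v_1,\dots,v_k)$ and
$(v'_1,\dots,v'_k)$ are \emph{similar}, written $\cong$, if corresponding labels
agree and
\[
v_i(x)\le v_j(y)\iff v'_i(x)\le v'_j(y)\qquad\text{for all } i,j,x,y .
\]
The \emph{type} of a profile is its similarity class.

\begin{definition}
A \emph{register system} $\R$ consists of $L$, $Q$, a finite nonempty set $D$ of
\emph{demands}, and for each $d\in D$ a set $R_d$ of pairs of profiles that is
closed under similarity. If $(v,w)\in R_d$, then $w$ is a \emph{$d$-witness} of
$v$. A \emph{solution} is a nonempty set $M$ of profiles in which every member has
a $d$-witness for every $d\in D$.
\end{definition}

\begin{example}\label{ex:up}
Take one label, two registers $x,y$, and one demand, which asks for
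$v(x)<w(x)<w(y)=v(y)$. The profiles $(k,\omega)$ with $k\in\mathbb N$ form a
solution, and there is no finite one. If the demand asks for $w(x)<v(x)$ instead,
there is no solution at all.
\end{example}

\section{Translating SHACL into Register Systems}

\paragraph{Ranks.}
Let $S$ be an assignment, and give every atom an ordinal \emph{rank}, which its
negation shares. For each ordinal $\alpha$ we define three assignments:
\begin{itemize}
\item $\St_\alpha$ consists of the literals of $S$ of rank below $\alpha$;
\item $\Sf_\alpha$ is $\St_\alpha$ together with the negative literals of $S$ of
rank $\alpha$;
\item $\Su_\alpha$ is $S$ together with the negations of the undefined atoms of
rank at least $\alpha$.
\end{itemize}

\begin{definition}
The ranks form a \emph{ranking} of $S$ if every atom $s(v)$, of rank $\alpha$ say,
satisfies the following.
\begin{enumerate}
\item[(R1)] If $s(v)$ is true, then $v\in\lo{\C(s)}{\St_\alpha}$.
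\item[(R2)] If $s(v)$ is false, then $v\notin\hi{\C(s)}{\Sf_\alpha}$.
\item[(R3)] If $s(v)$ is undefined, then $v\notin\lo{\C(s)}{S}$ and
$v\in\hi{\C(s)}{\Su_\alpha}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:rank}
An assignment $S$ has a ranking iff $S=\WF$.
\end{lemma}

\begin{proof}
Suppose $S$ has a ranking. By (R1) and (R2), its literals of rank $\alpha$ belong
to $W(\St_\alpha)$. Induction on $\alpha$ gives $S\subseteq\WF$, hence
$W(S)\subseteq\WF$, and so no literal of $W(S)$ contradicts $S$. In particular,
$U(S)$ contains no true atom. It contains no undefined atom either. Otherwise let
$s(v)$ be one of least rank $\alpha$. Then $S\cup\neg.U(S)\subseteq\Su_\alpha$, so
(R3) gives $v\in\hi{\C(s)}{S\cup\neg.U(S)}$, although $U(S)$ is unfounded. By the
first half of (R3), $W(S)$ makes no undefined atom true. Thus $W(S)\subseteq S$,
and therefore $\WF\subseteq S$.

Now let $S=\WF$. Rank each literal of $S$ by the least $\alpha$ such that it lies
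in $W(W_\alpha)$. Then $\St_\alpha=W_\alpha$ and
$W_\alpha\cup\neg.U(W_\alpha)\subseteq\Sf_\alpha$, which gives (R1) and (R2). The
first half of (R3) holds because $S$ is a fixed point. We rank the undefined atoms
one at a time, by transfinite recursion. Let $X$ be the set of those still unranked
at step $\alpha$. If $X$ is nonempty, then it is not unfounded for $S$, since all
atoms in $U(S)$ are false. So some $s(v)\in X$ has $v\in\hi{\C(s)}{S\cup\neg.X}$,
and we give it rank $\alpha$. In the end $S\cup\neg.X=\Su_\alpha$, so (R3) holds.
\end{proof}

\paragraph{Normal Form.}
The next lemma is standard; rankings give a quick proof. Here $\neg s$ counts as an
indivisible expression.

\begin{lemma}\label{lem:nf}
Replacing a subexpression $\psi$ of a body by a fresh name $t$, and adding
$t\gets\psi$, does not change the truth values of the old atoms in the well-founded
model.
\end{lemma}

\begin{proof}
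Take a ranking of the new well-founded model $S$. For every $\alpha$,
\[
\lo{t}{\St_\alpha}\subseteq\lo{\psi}{\St_\alpha},\qquad
\hi{\psi}{\Sf_\alpha}\subseteq\hi{t}{\Sf_\alpha},\qquad
\lo{\psi}{S}\subseteq\lo{t}{S},\qquad
\hi{t}{\Su_\alpha}\subseteq\hi{\psi}{\Su_\alpha}.
\]
The first two inclusions follow from (R1) and (R2) for $t$, and the third from
$W(S)=S$. The fourth follows from (R3) where $t$ is undefined, and from
$\lo{\psi}{S}\subseteq\lo{\psi}{\Su_\alpha}\subseteq\hi{\psi}{\Su_\alpha}$ where
$t$ is true. So (R1)--(R3) survive when $\psi$ is put back for $t$, and
Lemma~\ref{lem:rank} applies to the restriction of $S$ to the old atoms.
\end{proof}

Fix two documents $(\C_1,\T_1)$ and $(\C_2,\T_2)$, and let $I$ be the set of their
individuals. We may assume $\T_2\neq\emptyset$. Rename their shape names apart and
let $\C=\C_1\cup\C_2$; the operator $W$ acts on the two parts independently. For
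each target $(\ell,s)$, add a constraint $t_\ell\gets\ell$ with a fresh name
$t_\ell$, or $t_\ell\gets\exists\ell.\top$ if $\ell$ is a role. Then $v$ violates
the target iff $t_\ell(v)$ is true and $s(v)$ is not. By Lemma~\ref{lem:nf} we may
assume that every body is quantifier-free or has the form $\exists r.s'$ or
$\forall r.s'$. All this takes polynomial time.

The \emph{record} of a node $v$ lists the concept names of the input that hold at
$v$, the individual of $I$ that $v$ is (if any), and the truth value and rank of
each $s(v)$. For a quantifier-free body, (R1)--(R3) are conditions on this record
alone. For a quantified body, they say that \emph{some} or \emph{all}
$r$-neighbours $w$ of $v$ pass a test, as follows. Here $\alpha$ is the rank of
$s(v)$ and $\beta$ is the rank of $s'(w)$.
\begin{center}
\begin{tabular}{llcc}
\toprule
$s(v)$ & test on $s'(w)$ & $\C(s)=\exists r.s'$ & $\C(s)=\forall r.s'$\\
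\midrule
true & true, and $\beta<\alpha$ & some & all\\
false & false, and $\beta\le\alpha$ & all & some\\
undefined & not true & all & some\\
undefined & true, or undefined with $\beta<\alpha$ & some & all\\
\bottomrule
\end{tabular}
\end{center}
Each atom thus issues at most one some-test, and each test depends only on the
records of $v$ and $w$.

\paragraph{The Register System.}
A profile consists of its \emph{own} record and one \emph{stored} record for each
$a\in I$. The ranks in these records are the register values, and the remaining
data form the label. Tests and targets are evaluated on own records. A profile is
\emph{legal} if
\begin{enumerate}
\item[(L1)] its own record satisfies (R1)--(R3) for all quantifier-free bodies;
\item[(L2)] it violates no target in $\T_1$; and
\item[(L3)] if its own record names $a\in I$, then that record equals the one
stored for $a$.
\end{enumerate}
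A pair $(v,w)$ is \emph{$r$-compatible} if $w$ passes every all-test of $v$ for the
role $r$, and $v$ passes every all-test of $w$ for $r^-$. Note that this holds iff
$(w,v)$ is $r^-$-compatible.

The system $\R$ has one demand for each shape name with a quantified body, one for
each $a\in I$, and one more, written $*$. We put $(v,w)\in R_d$ if $v$ and $w$ are
legal, have the same stored records, and satisfy the condition for $d$:
\begin{itemize}
\item for $d=s$, with role $r$ in $\C(s)$: if $v$ issues a some-test for $s$, then
$w$ passes it and $(v,w)$ is $r$-compatible;
\item for $d=a$: the own record of $w$ names $a$;
\item for $d=*$: $w$ violates a target in $\T_2$.
\end{itemize}
These conditions only inspect labels and compare ranks, so $R_d$ is closed under
similarity.

\begin{proposition}\label{prop:red}
There is a (finite) counterexample iff $\R$ has a (finite) solution.
\end{proposition}

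\begin{proof}
Given a counterexample, rank its well-founded model by Lemma~\ref{lem:rank}. Give
each node the profile made of its record and the records of the nodes in $I$. These
profiles form a solution. For $d=s$, the witness of a node is a neighbour that
passes the some-test, or the node itself if there is no such test. For $d=a$ it is
$a$, and for $d=*$ it is a node that violates a target in $\T_2$.

Conversely, take a solution. Start from one member and close under a choice of
witnesses. This gives a countable solution $M$, finite if the given one was, whose
members are legal and share their stored records. Each $a\in I$ is named by some
member because of the demand $a$, and by only one because of (L3). Identify that
member with $a$, and the members that name no individual with distinct individuals
outside $I$. Let $\G$ have the nodes $M$, the concept assertions listed in their own
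records, and the edge $p(v,w)$ for every role name $p$ of the input and every
$p$-compatible pair $(v,w)$.

The own records define an assignment $S$ and ranks. For every role $r$ of the input
or its inverse, $w$ is an $r$-neighbour of $v$ iff $(v,w)$ is $r$-compatible. Hence
the all-tests hold, and the witnesses take care of the some-tests. Together with
(L1), this shows that the ranks form a ranking, so $S=\WF$ by
Lemma~\ref{lem:rank}. By (L2) and the demand $*$, the graph $\G$ is a
counterexample.
\end{proof}

\section{Complexity Results}

\paragraph{Certificates.}
Consider any register system, and let $n=|Q|$ and $N=|L|\cdot n^{2n+1}$. A profile
is \emph{small} if its values lie in $\{0,\dots,N\}$.

\begin{definition}
Let $u,u'$ be small profiles. We call $u'$ a \emph{relaxed $d$-witness} of $u$ if
there is a pair $(v,w)\in R_d$ with $v\cong u$ and $w\cong u'$ such that, for all
$x,y\in Q$,
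\begin{equation}\label{eq:relax}
v(x)\ge w(y)\ \Rightarrow\ u(x)\ge u'(y)
\qquad\text{and}\qquad
v(x)> w(y)\ \Rightarrow\ u(x)> u'(y).
\end{equation}
A \emph{certificate} is a nonempty set of small profiles in which every member has
a relaxed $d$-witness for every $d\in D$.
\end{definition}

Nothing is required when $v(x)<w(y)$. In the first system of Example~\ref{ex:up},
the profile $(0,1)$ is therefore its own relaxed witness, and forms a certificate
by itself.

\begin{lemma}\label{lem:small}
A register system that has a solution has a certificate.
\end{lemma}

\begin{proof}
Let $M$ be a solution. Each profile orders $Q$ linearly by value, with ties broken
by one fixed order of $Q$. This order depends only on the type of the profile.

A \emph{pattern} is a pair $p=(t,\pi)$, where $t$ is the type of a member of $M$
and $\pi$ lists all registers without repetition. There are at most
$|L|\,n^n\,n!\le N/n$ patterns. Let $v_p$ be the member of $M$ of type $t$ whose
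values, read along $\pi$, form the lexicographically least sequence.

For each pattern $p=(t,\pi)$ and demand $d$, fix a $d$-witness $w_{p,d}\in M$ of
$v_p$. Let $g_{p,d}(x)$ be the highest register $y$, in the order of $w_{p,d}$,
with $w_{p,d}(y)\le v_p(x)$, if there is one. Form a list $\pi'$ by applying
$g_{p,d}$ to the entries of $\pi$ from left to right, skipping undefined and
repeated results, and then appending the missing registers. Let $p\cdot d$ be the
pattern made of the type of $w_{p,d}$ and $\pi'$. By construction:
\begin{itemize}
\item[$(\dagger)$] If $x$ has position $i$ in $\pi$ and $g_{p,d}(x)$ is defined,
then $g_{p,d}(x)$ has position at most $i$ in $\pi'$. If it has position $i$, then
the first $i$ entries of $\pi'$ are the images of the first $i$ entries of $\pi$,
in order.
\end{itemize}

Consider the directed multigraph on the at most $N$ pairs $(p,x)$ with
\begin{align*}
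&\text{an \emph{inner} edge } (p,x)\to(p,y) &&\text{whenever } v_p(x)\ge v_p(y),\\
&\text{an \emph{outer} edge } (p,x)\to(p\cdot d,y) &&\text{whenever } v_p(x)\ge w_{p,d}(y).
\end{align*}
An edge is \emph{strict} if its inequality is strict. We claim that no closed walk
contains a strict edge.

The claim implies the lemma. Give $u_p$ the label of $v_p$, and let $u_p(x)\le N$
be the largest number of strict edges on a walk from $(p,x)$. This number never
rises along an edge, and it drops along a strict one. So the inner edges give
$u_p\cong v_p$, and the outer edges show that $u_{p\cdot d}$ is a relaxed
$d$-witness of $u_p$, by way of the pair $(v_p,w_{p,d})$. The profiles $u_p$ form a
certificate.

To prove the claim, suppose a closed walk contains a strict edge. It cannot consist
of inner edges only. An inner edge followed by an outer edge can be replaced by one
outer edge, which is strict if either of them was. So there is a closed walk of
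outer edges
\[
(p_0,x_0)\to(p_1,x_1)\to\dots\to(p_m,x_m)=(p_0,x_0),\qquad p_{j+1}=p_j\cdot d_j,
\]
that contains a strict edge. Going round twice, we may assume $m\ge2$. Write $w_j$
and $g_j$ for $w_{p_j,d_j}$ and $g_{p_j,d_j}$, and $\pi_j$ for the list of $p_j$.

Among such walks with the same $p_j$ and $d_j$, choose one in which no $x_j$ can be
raised in the order of $v_{p_j}$. Then $x_{j+1}=g_j(x_j)$ for all $j$. Indeed,
$w_j\cong v_{p_{j+1}}$, the register $g_j(x_j)$ is at least as high as $x_{j+1}$,
and it can take the place of $x_{j+1}$. If the two have the same value, the adjacent
edges keep their strictness. Otherwise the outgoing edge becomes strict.

By $(\dagger)$, the position of $x_j$ in $\pi_j$ never increases, so around the
closed walk it is a constant $i$. Let $\sigma_j$ be the sequence of values of
$v_{p_j}$ on the first $i$ entries of $\pi_j$, and $\sigma'_j$ that of $w_j$ on the
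first $i$ entries of $\pi_{j+1}$. By $(\dagger)$ again, $\sigma'_j\le\sigma_j$ entry
by entry, and the last entry drops if the edge leaving $(p_j,x_j)$ is strict. By the
choice of $v_{p_{j+1}}$, we have $\sigma_{j+1}\le\sigma'_j$ lexicographically. Hence
$\sigma_0\ge\sigma_1\ge\dots\ge\sigma_m=\sigma_0$ lexicographically, with at least
one strict step, which is impossible.
\end{proof}

To handle finite solutions, we apply the same lemma to the order and its reverse at
once. The \emph{mirrored system} $\R^\pm$ has the labels and demands of $\R$, and a
second register $\bar x$ for each $x\in Q$. In it, $w$ is a $d$-witness of $v$ if
the restriction of $(v,w)$ to $Q$ lies in $R_d$ and
\[
e(x)\le f(y)\iff e(\bar x)\ge f(\bar y)
\qquad\text{for all } e,f\in\{v,w\}\text{ and } x,y\in Q .
\]
In the first system of Example~\ref{ex:up}, $\bar x$ must drop at every step, so
the mirrored system has no certificate.

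\begin{lemma}\label{lem:expand}
\textup{(a)} If $\R$ has a certificate, then $\R$ has a solution.
\textup{(b)} If $\R^\pm$ has a certificate, then $\R$ has a finite solution.
\end{lemma}

\begin{proof}
We prove both parts together. Let $H$ be the certificate and $N$ the bound on its
values. Each $u\in H$ has one \emph{item} $z$ for each $x\in Q$, with
$h(z)=u(x)$ and, in case (b), $\bar h(z)=u(\bar x)$. Two further items $\min$ and
$\max$ have $h=\bar h=N+1$. Define
\[
\gap(y,x)=\omega^{h(x)}\ \text{ in case (a)},\qquad
\gap(y,x)=2^{\bar h(y)+h(x)}\ \text{ in case (b)}.
\]
If $h(z)<h(x)$ and, in case (b), $\bar h(z)<\bar h(y)$, then
\begin{equation}\label{eq:gap}
\gap(y,z)+\gap(z,x)\le\gap(y,x).
\end{equation}
In case (a) the second summand absorbs the first. In case (b) each summand is at
most half of the right-hand side.

Take a finite set of items with a total preorder $\preceq$, and add $\min$ strictly
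below and $\max$ strictly above them. A \emph{placement} gives each item an ordinal
$\pos$, so that $\pos(\min)=0$, $\pos(\max)=\gap(\min,\max)$, tied items get the
same ordinal, and
\[
\pos(y)+\gap(y,x)\le\pos(x)\qquad\text{whenever } y\prec x .
\]
As gaps are positive, a placement orders the items exactly as $\preceq$ does. A
placement of the items of $u\in H$, preordered by $h$, yields a profile of $\R$ with
the label of $u$. Let $M$ be the set of all profiles obtained in this way. In case
(b) their values are at most $2^{2N+2}$, so $M$ is finite. We show that $M$ is a
solution.

Let $v\in M$ come from $u$, and let $d\in D$. Choose a relaxed $d$-witness
$u'\in H$ of $u$, by way of a pair $(v_0,w_0)$. Preorder the disjoint union of the
items of $u$ and of $u'$ by their values in $v_0$ and $w_0$. For every item $z$ of
$u'$, and all items $x$ and $y$,
\begin{equation}\label{eq:mono}
\begin{aligned}
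x\succeq z&\ \Rightarrow\ h(x)\ge h(z), &&\text{strictly if } x\succ z;\\
y\preceq z&\ \Rightarrow\ \bar h(y)\ge\bar h(z), &&\text{strictly if } y\prec z
\quad\text{(in case (b)).}
\end{aligned}
\end{equation}
This follows from \eqref{eq:relax} for items of $u$, and from $w_0\cong u'$ for
items of $u'$. It is trivial for $\min$ and $\max$. The second line uses that the
barred registers of $(v_0,w_0)$ are in reverse order.

Now extend the placement that yields $v$ by the items $z$ of $u'$, one at a time. If
$z$ is tied with a placed item $z'$, put $\pos(z)=\pos(z')$. By \eqref{eq:mono}, the
gaps required around $z$ are no larger than those required around $z'$. Otherwise,
let $\pos(z)$ be the maximum of $\pos(y)+\gap(y,z)$ over the placed items
$y\prec z$. This leaves enough room below $z$. It also leaves enough room above: if
$y$ attains the maximum and $x\succ z$ is placed, then \eqref{eq:mono} and
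\eqref{eq:gap} give
\[
\pos(z)+\gap(z,x)=\pos(y)+\gap(y,z)+\gap(z,x)\le\pos(y)+\gap(y,x)\le\pos(x).
\]
In the end the items of $u'$ yield a profile $w\in M$, and $(v,w)$ is similar to the
restriction of $(v_0,w_0)$ to $Q$. So $w$ is a $d$-witness of $v$.

Finally, for any $u\in H$, the same procedure with the items of $u$ left out places
those of $u'$ starting from $\min$ and $\max$ alone. Hence $M$ is nonempty.
\end{proof}

\paragraph{(Finite) Implication of Documents.}
It remains to put the pieces together.

\begin{theorem}\label{thm:main}
Under the well-founded semantics, document implication and finite document
implication for \alcio{} SHACL are both \exptime-complete.
\end{theorem}

\begin{proof}
Let $\R$ be the system of Proposition~\ref{prop:red}. By Lemmas~\ref{lem:small}
and~\ref{lem:expand}(a), there is a counterexample iff $\R$ has a certificate.
Likewise, there is a finite counterexample iff $\R^\pm$ has a certificate. One
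direction is Lemma~\ref{lem:expand}(b). For the other, renumber the values of a
finite solution as $0,\dots,m$, keeping their order, and put $v(\bar x)=m-v(x)$.
This is a solution of $\R^\pm$, so Lemma~\ref{lem:small} applies.

To look for a certificate, start with all small profiles. Repeatedly delete one
that, for some $d$, has no relaxed $d$-witness among those that remain. No member of
a certificate is ever deleted, and what remains at the end is a certificate unless
it is empty. In both systems $n$, $|D|$ and $\log|L|$ are polynomial in the size of
the documents, so the number $|L|(N+1)^n$ of small profiles is single exponential.
Condition \eqref{eq:relax} is invariant under similarity of $(v,w)$, so it suffices
to try the exponentially many pairs with values below $2n$. Each of them is checked
in polynomial time. The whole procedure thus runs in single exponential time.

For hardness we use the following classical fact \citep{S91,BHLS17}. Given
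$\mathcal{ALC}$ concepts $C$ and $E$, it is \exptime-hard to decide whether some
interpretation makes $C$ true everywhere and $E$ true somewhere, and if such an
interpretation exists, then a finite one does. Write $C$ and $\neg E$ in negation
normal form, and replace each $\neg A$ by $\neg s_A$, with the constraint
$s_A\gets A$. Let the two results be the bodies of $s_1$ and $s_2$, and let the
$i$-th document have the single target $(\top,s_i)$. There is no recursion, so the
well-founded model gives the classical truth values. The counterexamples are
therefore exactly the countable interpretations in question.
\end{proof}

\begin{corollary}
Under the well-founded semantics, document satisfiability, shape satisfiability and
shape implication for \alcio{} SHACL are in \exptime, over both arbitrary and finite
graphs.
\end{corollary}

\begin{proof}
Leaving aside the empty graph, each problem or its complement asks for a graph in
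which all nodes meet one condition on their truth values and some node meets
another. Use these two conditions in (L2) and in the demand $*$.
\end{proof}

\section{Conclusion and Discussion}

We have decided implication of recursive SHACL documents under the well-founded
semantics by type elimination, with one procedure for arbitrary and for finite
graphs. The proof also bounds the size of counterexamples: if a finite one exists,
then Lemma~\ref{lem:expand}(b) yields one with at most doubly exponentially many
nodes.

Two features of the setting carry the argument. First, the well-founded model is
unique, so exhibiting one ranking certifies both that the first document holds and
that the second fails. Under the supported and stable semantics, failure is a
statement about all assignments, and there implication is undecidable
\citep{OOS26}. Second, shapes cannot count neighbours, which lets
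Proposition~\ref{prop:red} merge nodes with the same profile and add every
compatible edge. An extension to number restrictions would need a different
construction at that point.

\end{document}
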